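# Which shape flows most? Projectile geometry and $v_n$ in small x gluon production

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the even flow harmonics of gluons produced in p-A collisions depend on the shape of the projectile in the dense-dilute CGC approach. The calculation holds at any $N_c$, keeps the full Lipatov vertex, and does not factorize Wilson line averages. For a projectile much larger than the correlation length of the target, a round profile gives a larger $v_n\{2\}$ than any other profile of the same area. The effect is suppressed by only one logarithm of the size. For elliptic deformations we obtain it in closed form, up to power corrections.

## I. Introduction

Azimuthal correlations in small collision systems may be a response of the final state to the geometry of the collision, or they may be present when the gluons are produced. The Color Glass Condensate (CGC) offers several sources of the second kind: Bose enhancement (BE), Hanbury Brown–Twiss (HBT) interference, and scattering on a common color domain of the target [2–4]. To tell the two explanations apart one needs to know how these sources respond to geometry.

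Kovner and Skokov [1] found that at fixed area $v_2\{2\}$ decreases with the eccentricity of the projectile. Their analytic argument treats a Gaussian ellipse at large $N_c$ and factorizes the target average into dipoles. It also cuts off the momenta of the projectile gluons. For the McLerran–Venugopalan (MV) model [5] itself their evidence is numerical, at three values of the eccentricity.

Simulations have also found a weak dependence on the structure of the proton [6], a decrease of $v_2$ with the separation of the nucleons in a deuteron [7], and a larger initial anisotropy in p-Au than in d-Au [8]. Later analytic work has mostly retained the factorized average and a uniform or Gaussian projectile [9]. That average is known to miss correlations of the same order in $1/N_c$ as those it keeps [10]. Gradient corrections to single gluon production were recently studied in Ref. [11]. We know of no derivation of the anticorrelation in the unapproximated model, and of no result for general shapes.

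We supply both, starting from the following observation. The two-gluon spectrum contains infrared logarithms, which in the local density approximation are cut off by hand [3]. In a finite projectile the profile itself cuts them off, and this is where the shape enters. We extract these logarithms exactly, assuming only that the target has a finite correlation length $\xi$.

Let $\mu^2$ be a profile of size $R\gg\xi$, and let $\mu_*^2$ be the round profile of the same area. For fixed momentum bins and every even $n\ge2$ we find

$$
\frac{v_n^2[\mu^2]}{v_n^2[\mu_*^2]}=1-\frac{2\,\delta}{\ln(R/\xi)}+O\!\left(\frac1{\ln^2(R/\xi)}\right).\tag{1}
$$

The number $\delta$ depends only on the shape, and is strictly positive unless $\mu^2$ is a translate of $\mu_*^2$. For any round profile stretched by $a$ along one axis and by $1/a$ along the other, $\delta=\ln[(a+1/a)/2]$.

Equation (1) requires one target coefficient, $\alpha$, to be nonzero. For the screened MV target with both gluons in the same bin, we prove this at every density and every $N_c$. For different bins the anticorrelation holds outside a discrete set of densities, with the factor 2 replaced by 1 if $\alpha=0$. For sharply equal momenta we show that $v_n^2$ is proportional to the Coulomb energy of the profile, so the round shape is again the maximum.

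Section II describes the setup. Section III derives the shape dependence for a general target. Section IV verifies the assumptions for the MV target, and Section V discusses the results.

## II. The setup

We treat transverse vectors as complex numbers where convenient. A bar denotes complex conjugation, $x_{ij}=x_i-x_j$, and $\tilde f(k)=\int d^2x\,e^{-ik\cdot x}f(x)$. The letter $K$ stands for constants independent of $R$.

For a given projectile charge $\rho$ and adjoint Wilson line $U$, the dense-dilute spectrum is [1,12]

$$
\frac{dN}{d^2k\,dy}=\frac{\kappa}{k^2}\Big(|\tilde\Omega^a_\parallel(k)|^2+|\tilde\Omega^a_\perp(k)|^2\Big),\qquad \kappa=\frac{2g^2}{(2\pi)^3}.
$$

The two real fields combine into

$$
\Omega^a\equiv\Omega^a_\parallel+i\Omega^a_\perp=T^{ab}B^b,\qquad T=(\partial_1+i\partial_2)U,\qquad B=h*\rho,\qquad h(x)=\frac1{2\pi x}.
$$

A momentum bin is a smooth function $f_j(|k|)\ge0$, not identically zero, with compact support in $(0,\infty)$. Since $|\tilde\Omega(k)|^2+|\tilde\Omega(-k)|^2=2(|\tilde\Omega_\parallel|^2+|\tilde\Omega_\perp|^2)$, the flow vector of bin $j=1,2$ for even $n$ is

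$$
\mathcal Q_j=\int d^2k\,f_j\,e^{in\phi}\frac{dN}{d^2k\,dy}=\int d^2x\,d^2x'\,u_j(x-x')\,\Omega^a(x)\bar\Omega^a(x'),\tag{2}
$$

where $u_j(x)=\kappa\int d^2k\,e^{-ik\cdot x}f_je^{in\phi}/k^2$. The function $u_j$ is even and rapidly decreasing. We define

$$
v_n^2=\frac{V}{N_1N_2},\qquad V=\langle\mathcal Q_1\bar{\mathcal Q}_2\rangle ,
$$

where $N_j$ is the mean multiplicity in bin $j$.

The multiplicities need an infrared regulator. We multiply $h(x)$ by $\chi(m|x|)$, where $\chi(s)=sK_1(s)$. We will see that $N_j$ does not depend on the shape and that $V$ is finite at $m=0$. We therefore take $m\to0$ in ratios of $v_n^2$, except in Section III F.

### A. Projectile averaging

The projectile is an MV ensemble of pointlike charges,

$$
\langle\rho^a(x)\rho^b(y)\rangle=\delta^{ab}\mu^2(x)\,\delta^2(x-y),\qquad \mu^2(b)=\mu_0^2\,s(b/R).
$$

The shape $s\ge0$ is bounded, integrable and of bounded variation. This includes Gaussians and uniform domains with piecewise smooth boundaries. It implies

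$$
|\tilde s(p)|\le \frac{K}{1+|p|},\qquad \int d^2p\,|\tilde s|^2|p|^\sigma<\infty .
$$

Here and below $\sigma$ is any fixed number in $(0,1)$.

Two profiles have *the same area* if the regions $\{\mu^2>c\}$ have equal areas for every $c>0$. They then share $\int\mu^2$ and $M=\int d^2b\,\mu^4$. Among them, $\mu_*^2$ is the one that is round and nonincreasing in $|b|$. The deformations of Ref. [1] preserve the area in this sense.

The contractions are $\langle B^b(x)\bar B^c(y)\rangle=\delta^{bc}C(x,y)$ and $\langle B^b(x)B^c(y)\rangle=\delta^{bc}C'(x,y)$, where

$$
C=\int d^2z\,\mu^2(z)\,h(x-z)\bar h(y-z),\qquad C'=\int d^2z\,\mu^2(z)\,h(x-z)h(y-z).
$$

For every $m$, both are bounded by $\hat C=\int d^2z\,\mu^2(z)|h(x-z)||h(y-z)|$. For $1<p<2$, the $L^p$ norm of $1/(|z||z+r|)$ is proportional to $|r|^{2/p-2}$. Young's inequality with $p=8/7$ and $p=8/5$ then gives

$$
w(r)\equiv\int d^2X\,\hat C(X+r,X)^2\le KR^2\min\big\{(R/|r|)^{1/2},(R/|r|)^{3/2}\big\}.\tag{3}
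$$

### B. Target averaging

We take the target ensemble to be invariant under translations, rotations, reflections and global color rotations. Then $\langle\partial_iU\rangle=0$. A product of four gradients of $U$ therefore averages exactly to three pairings of the two-point function $G_2$, plus the fourth cumulant $G_4$.

We keep all four terms and assume only that, for all color and vector components,

$$
\int d^2x\,|G_2|\Big(\frac{|x|^2}{\xi^2}+\frac{\xi}{|x|}\Big)<\infty,\qquad
\int d^2x_1d^2x_2d^2x_3\,|G_4|\,\varpi<\infty,\tag{4}
$$

where

$$
\varpi=\sum_{i<j}\Big(\frac{|x_{ij}|}{\xi}+\frac{\xi}{|x_{ij}|}\Big).
$$

These conditions allow logarithmic singularities at short distance, and a $1/r^4$ tail between two distant dipoles.

Color invariance gives

$$
\langle T^{ab}(x)\bar T^{ac}(y)\rangle=\langle T^{ba}(x)\bar T^{ca}(y)\rangle=\delta^{bc}\tau(x-y).
$$

Here $\tau=-\nabla^2d$, and $d(x-y)=\langle{\rm tr}\,U(x)U^\dagger(y)\rangle/(N_c^2-1)$ is the adjoint dipole. We write $\tilde\tau(k)=k^2D(k)$.

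## III. Analytic considerations

We split the target factor in Eq. (2) into its mean and a fluctuation,

$$
T^{ab}(x)\bar T^{ac}(x')=\delta^{bc}\tau(x-x')+S^{bc}(x,x'),\qquad\langle S\rangle=0 .
$$

The cross terms vanish, so $V=V_{\rm BE}+V_{\rm loc}$. The first term contains the two means and the second contains the two fluctuations. Both will be brought to the form

$$
V=\int\frac{d^2P}{(2\pi)^2}\,|\widetilde{\mu^2}(P)|^2\,\Phi(P).\tag{5}
$$

Rotating the projectile does not change $V$, so we may average $\Phi$ over the direction of $P$. Reflection symmetry makes the result real. Since $P\sim1/R$, we need $\Phi$ at small $P$.

### A. The BE contribution

Averaging Eq. (2) over the target gives $\int\frac{d^2q}{(2\pi)^2}F_j(q)|\tilde\rho^b(q)|^2$, with

$$
F_j=|\tilde h|^2\,\widetilde{u_j\tau}.
$$

Its projectile average is proportional to $\int\mu^2\int F_j$. For $n=0$ this shows that $N_j$ is independent of the shape. For $n\ge2$ it vanishes on angular integration. The two remaining contractions are equal because $F_j$ is even, and they give

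$$
\Phi_{\rm BE}(P)=2(N_c^2-1)\int\frac{d^2q}{(2\pi)^2}F_1(q)\bar F_2(q-P).
$$

This is the Bose enhancement of the projectile gluons.

By Eq. (4), $\widetilde{u_j\tau}$ has two bounded derivatives. It carries the harmonic $n\ge2$, so it vanishes together with its gradient at $q=0$. Since $|\tilde h|^2=1/q^2$,

$$
|F_j|\le \frac{K}{1+\xi^2q^2},\qquad |\nabla F_j|\le \frac{K}{q(1+\xi q)} .
$$

The first bound is uniform in $m$ and shows that $\Phi_{\rm BE}$ is bounded. Hölder's inequality bounds $|\Phi_{\rm BE}(P)-\Phi_{\rm BE}(0)|$ by $K\|F_1\|_3\|\nabla F_2\|_{3/2}\,P$, and both norms are finite. Hence

$$
\Phi_{\rm BE}(P)=\Phi_{\rm BE}(0)+O\big((\xi P)^\sigma\big).\tag{6}
$$

A constant in $\Phi$ contributes a multiple of $M$. Bose enhancement in the projectile therefore sees the shape only through power corrections.

### B. The local contribution

The three projectile contractions give

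$$
\begin{aligned}
V_{\rm loc}=\int\prod_{i=1}^4d^2x_i\;u_1(x_{12})\bar u_2(x_{34})\Big[&Y_A\,C(x_1,x_2)\bar C(x_3,x_4)+Y_B\,C(x_1,x_3)\bar C(x_2,x_4)\\
&+Y_C\,C'(x_1,x_4)\bar C'(x_2,x_3)\Big],
\end{aligned}\tag{7}
$$

where

$$
Y_A=\langle S^{bb}\bar S^{cc}\rangle,\qquad Y_B=\langle S^{bc}\bar S^{bc}\rangle,\qquad Y_C=\langle S^{bc}\bar S^{cb}\rangle .
$$

In each average $S$ is taken at $(x_1,x_2)$ and $\bar S$ at $(x_3,x_4)$. Equation (7) contains the HBT term, the double dipole correlation and the connected quadrupole.

Each $Y$ consists of $G_4$ and the pairings $(13)(24)$ and $(14)(23)$. We claim that

$$
\int d^2x_1d^2x_2d^2x_3\,|u_1\bar u_2Y|\,\varpi<\infty.\tag{8}
$$

For $G_4$ this is Eq. (4). For a pairing, integrate over $x_{12}$ and the arguments of the two $G_2$. Positive powers of $|x_{ij}|$ are handled by the triangle inequality. An inverse power either involves the argument of one $G_2$ and is covered by Eq. (4), or is integrable against $u_1(x_{12})$ uniformly in the other variables.

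Equations (3) and (8) make Eq. (7) absolutely convergent and justify the limit $m\to0$. Parseval's identity for the overall translation brings it to the form (5). The kernel $\Phi_{\rm loc}$ is Eq. (7) at $x_4=0$, with $C$ and $C'$ replaced by

$$
c=\frac{e^{iP\cdot y}}{4\pi^2}\int\frac{d^2z\,e^{iP\cdot z}}{(z-r)\,\bar z},\qquad
c'=\frac{e^{iP\cdot y}}{4\pi^2}\int\frac{d^2z\,e^{iP\cdot z}}{(z-r)\,z},\qquad r=x-y .
$$

To evaluate these, subtract $\theta(|z|-|r|)/|z|^2$ from $1/[(z-r)\bar z]$, and $\theta(|z|-|r|)/z^2$ from $1/[(z-r)z]$. The remainders are integrable and fall as $|r|/|z|^3$. Their Fourier transforms thus equal their integrals up to $O((P|r|)^\sigma)$. Expanding $1/(z-r)$ inside and outside the circle $|z|=|r|$ shows that these integrals are $0$ and $-\pi e^{-2i\phi_r}$.

The subtracted terms transform into

$$
2\pi\int_{P|r|}^\infty \frac{dt}{t}J_0(t)\qquad\text{and}\qquad-2\pi e^{-2i\phi_P}\int_{P|r|}^\infty \frac{dt}{t}J_2(t).
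$$

Therefore, for all $P|r|$,

$$
\begin{aligned}
c&=\frac{e^{iP\cdot y}}{2\pi}\Big[\ln\frac{2e^{-\gamma_E}}{P|r|}+O\big((P|r|)^\sigma\big)\Big],\\
c'&=-\frac{e^{iP\cdot y}}{4\pi}\Big[e^{-2i\phi_P}+e^{-2i\phi_r}+O\big((P|r|)^\sigma\big)\Big].
\end{aligned}\tag{9}
$$

The same decomposition gives $|c|\le K(1+|\ln P|r||)$ and $|c'|\le K$.

Now insert Eq. (9), with an exponent $\sigma'\in(\sigma,1)$, and replace the phases $e^{iP\cdot y}$ by unity. For $\xi P\le1$ the error in each product of two kernels is at most $K(\xi P)^{\sigma'}(1+\ln^2\xi P)\varpi$. For $\xi P>1$ both the product and its approximation are bounded by $K(1+\ln^2\xi P)\varpi$. In either case the error is at most $K(\xi P)^\sigma\varpi$, which is integrable by Eq. (8).

Adding Eq. (6) and averaging over $\phi_P$, we obtain for all $P$

$$
\Phi(P)=\alpha\ln^2\frac1{\xi P}+\beta\ln\frac1{\xi P}+\gamma+O\big((\xi P)^\sigma\big).\tag{10}
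$$

The constants depend on $n$, the bins and the target, but not on the projectile. With $\ell_{ij}=\ln(2e^{-\gamma_E}\xi/|x_{ij}|)$,

$$
\begin{aligned}
\alpha&=\frac1{4\pi^2}\int d^2x_1d^2x_2d^2x_3\,u_1\bar u_2\,(Y_A+Y_B),\\
\beta&=\frac1{4\pi^2}\int d^2x_1d^2x_2d^2x_3\,u_1\bar u_2\,\big[Y_A(\ell_{12}+\ell_{34})+Y_B(\ell_{13}+\ell_{24})\big].
\end{aligned}\tag{11}
$$

For identical bins, define $J^{bc}(X)=\int d^2r\,u(r)S^{bc}(X+r,X)$. The $Y_A$ part of $4\pi^2\alpha$ is the variance per unit area of $\int d^2X\,J^{bb}$. The $Y_B$ part is the sum of the corresponding variances of all the $J^{bc}$. Both are nonnegative, so $\alpha\ge0$.

Finally, regard $|\widetilde{\mu^2}(P)|^2d^2P/[(2\pi)^2M]$ as a probability distribution. Let $L$ be the mean of $\ln(1/\xi P)$ and $\Sigma$ its variance. Then

$$
\boxed{\,V=M\Big[\alpha\,(L^2+\Sigma)+\beta L+\gamma+O\big((\xi/R)^\sigma\big)\Big].\,}\tag{12}
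$$

Both $L-\ln(R/\xi)$ and $\Sigma$ depend only on the shape $s$.

### C. General shapes

We use the Riesz rearrangement inequality in its strict form (Ref. [13], Theorems 3.7 and 3.9). For $f\ge0$ and a positive, strictly decreasing function $k(|x|)$,

$$
\iint f(x)\,k(|x-y|)\,f(y)\le\iint f_*(x)\,k(|x-y|)\,f_*(y).
$$

When the integrals are finite, equality holds only if $f$ is a translate of $f_*$.

Define

$$
I_t[\mu^2]=\int\frac{d^2P}{(2\pi)^2}|\widetilde{\mu^2}|^2e^{-tP^2}=\iint\mu^2(x)\mu^2(y)\,\frac{e^{-|x-y|^2/4t}}{4\pi t}.
$$

Since $\ln(1/\xi P)=\int_0^\infty\frac{dt}{2t}(e^{-tP^2}-e^{-t/\xi^2})$, and $M$ is the same for both profiles,

$$
\delta\equiv L[\mu_*^2]-L[\mu^2]=\frac1M\int_0^\infty\frac{dt}{2t}\Big(I_t[\mu_*^2]-I_t[\mu^2]\Big)>0,\tag{13}
$$

unless $\mu^2$ is a translate of $\mu_*^2$. This inequality is known in the theory of the logarithmic Laplacian [14].

Writing $L_*$ and $\Sigma_*$ for the round profile, Eq. (12) gives

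$$
V[\mu_*^2]-V[\mu^2]=M\Big[(2\alpha L_*+\beta)\,\delta-\alpha\big(\delta^2+\Sigma-\Sigma_*\big)+O\big((\xi/R)^\sigma\big)\Big].\tag{14}
$$

For $\alpha\ne0$ this yields Eq. (1). For $\alpha=0$ and $\beta\ne0$ it yields Eq. (1) with $2\delta$ replaced by $\delta$. In both cases any fixed departure from the round shape lowers $|v_n^2|$ once $R/\xi$ is large enough.

For $\alpha>0$ the inequality holds to all orders in $1/L$. Put $Q=e^{\beta/2\alpha}/\xi$ and complete the square in Eq. (10). Within the error already present, we may replace $\ln^2(Q/P)$ by $\frac14\ln^2(1+Q^2/P^2)$. In coordinate space this reads

$$
V=\alpha\int d^2x\,W^2(x)+\Big(\gamma-\frac{\beta^2}{4\alpha}\Big)M+O\big(M(\xi/R)^\sigma\big),\qquad
W=\mu^2*\frac{1-\chi(Q|x|)}{2\pi|x|^2}.\tag{15}
$$

Up to normalization, $W$ is the density of the Weizsäcker–Williams cloud of the projectile, smoothed on the scale $1/Q$. Now

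$$
\ln(1+Q^2/P^2)=\int_0^\infty\frac{dt}t(1-e^{-tQ^2})e^{-tP^2}
$$

is a positive superposition of Gaussians, and so is its square. Thus $\int W^2$ is a positive superposition of the $I_t$. At every $R$ it is largest for the round profile.

### D. Elliptic deformations

Take any round profile and stretch it as in Ref. [1], $\mu_a^2(b)=\mu_1^2(b_1/a,\,ab_2)$ with $a\ge1$. Set $\lambda=(a^2-1)/(a^2+1)$, so that the eccentricity is $|\epsilon_2|=2\lambda/(1+\lambda^2)$.

In terms of $P'=(aP_1,P_2/a)$ the probability distribution is that of the round profile. The angle $\theta$ of $P'$ is therefore uniform and independent of $|P'|$. Moreover,

$$
\ln\frac{|P|}{|P'|}=\ln\Big|\frac{\cos\theta}{a}+ia\sin\theta\Big|=\ln\frac{a+a^{-1}}2-\sum_{j\ge1}\frac{\lambda^j}{j}\cos2j\theta .\tag{16}
$$

The constant term lowers $L$ by $\delta=\ln[(a+a^{-1})/2]$. The sum raises $\Sigma$ by $\frac12{\rm Li}_2(\lambda^2)$. With $L$ evaluated at $a=1$,

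$$
\boxed{\,V(a)-V(1)=-M\Big[(2\alpha L+\beta)\,\delta-\alpha\Big(\delta^2+\tfrac12{\rm Li}_2(\lambda^2)\Big)+O\big((\xi/R)^\sigma\big)\Big].\,}\tag{17}
$$

The radial form of the profile enters only through $M$ and $L$.

Suppose the profile is smooth and, with its derivatives, rapidly decreasing. We can then differentiate $\widetilde{\mu_a^2}$ under the integral in Eq. (5). The remainder is a smooth even function of $\ln a$ whose derivatives are $O((\xi/R)^\sigma)$ on bounded intervals. Since $\delta=\ln\cosh\ln a$, its derivative with respect to $\delta$ is of the same order, including at $a=1$. Using $\lambda^2=1-e^{-2\delta}$,

$$
\frac{dV}{d\delta}=-M\Big[2\alpha\Big(L-\frac{\delta}{\lambda^2}\Big)+\beta+O\big((\xi/R)^\sigma\big)\Big].\tag{18}
$$

Here $\delta/\lambda^2\le\delta+\frac12$. If $(\alpha,\beta)\ne(0,0)$, then on any bounded range of $a$ and for large enough $R/\xi$, $|v_n^2|$ is a strictly decreasing function of the eccentricity.

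### E. The HBT peak

Reference [1] also considered sharply equal momenta, which corresponds to $f_1=f_2=\delta(|k'|-k)/k$. Now $u$ is proportional to $J_n(k|x|)e^{in\phi_x}$. It is bounded and obeys $|u|^2\le K/|x|$, but Eq. (8) fails. We estimate the terms of Eq. (7) separately, at fixed $k$ with $D(k)\neq0$.

The bound on $\Phi_{\rm BE}$ is unchanged, so $V_{\rm BE}=O(R^2)$. The $G_4$ terms are $O(R^{5/2})$ by Eqs. (3) and (4).

There remain two target pairings times three projectile pairings. In four of these six terms the pairings differ. Fix the arguments of the two $G_2$. Each $u$ and each projectile contraction then connects a point at a fixed offset from $x_1$ with a point at a fixed offset from $x_2$. The Cauchy–Schwarz inequality and Eq. (3) bound such a term by

$$
K\,\|G_2\|_1^2\;\sup_y\int d^2r\,\frac{w(r)}{|r-y|}=O(R^3).
$$

The two terms with matching pairings are the HBT terms. The one with the pairing $(13)(24)$ is

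$$
(N_c^2-1)\frac{\kappa^2}{k^4}\int d\phi\,d\phi'\,e^{in(\phi-\phi')}\,|\widetilde{\mu^2}(P)|^2\,\Big|\int d^2r\,e^{-ik\cdot r}\tau(r)\,c(P;r,0)\Big|^2,
$$

where $P=k-k'$ and $|k'|=k$. By Eq. (9), the inner integral is $\frac{k^2D(k)}{2\pi}\ln\frac1{\xi P}+O(1)$.

Change variables from $(\phi,\phi')$ to $P$. Each $P$ with $|P|<2k$ is reached twice, with opposite values of $\phi-\phi'$, so

$$
d\phi\,d\phi'\,e^{in(\phi-\phi')}\;\to\;\frac{2\cos n(\phi-\phi')\;d^2P}{kP\sqrt{1-P^2/4k^2}} .
$$

Since $|\tilde s(p)|\le K/(1+|p|)$, replacing this measure by $2\,d^2P/(kP)$ on the whole plane costs $O(R^2)$.

The other HBT term has the same form with $c'$ in place of $c$. It contains no logarithm and is $O(R^3)$. Using $\int d^2P\,|\widetilde{\mu^2}|^2/P=2\pi E$, we arrive at

$$
\begin{aligned}
V&=\frac{(N_c^2-1)\,\kappa^2D^2(k)}{\pi k}\,\ln^2\frac R\xi\;E\,\Big[1+O\Big(\frac1{\ln(R/\xi)}\Big)\Big],\\
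E&=\iint d^2x\,d^2y\,\frac{\mu^2(x)\mu^2(y)}{|x-y|}.
\end{aligned}\tag{19}
$$

The Riesz inequality shows that the Coulomb energy $E$ is strictly largest for the round profile. For elliptic deformations of any round profile, Eq. (16) and Gauss's formula for the arithmetic-geometric mean give

$$
\lim_{R/\xi\to\infty}\frac{v_n^2(a)}{v_n^2(1)}=\int_0^{2\pi}\frac{d\theta}{2\pi}\frac1{\sqrt{a^{-2}\cos^2\theta+a^2\sin^2\theta}}=\frac1{{\rm AGM}(a,1/a)}.\tag{20}
$$

This is the integral found in Ref. [1] for a Gaussian with the factorized average. In this limit it is exact at any $N_c$ and for any radial profile.

### F. A screened gluon cloud

Confinement suggests keeping $mR$ fixed as $R/\xi$ grows, so we check that Eq. (1) survives for smooth bins. Repeat the derivation of Eq. (9) with the subtracted terms multiplied by $\chi^2(m|z|)$. Since $\chi$ is Lipschitz and decays exponentially, the integrable remainders change by $O((m|r|)^\sigma)$ in $L^1$. The kernel $c'$ stays bounded, as does $\Phi_{\rm BE}$. In $c$, the logarithm becomes $\ln(1/m|r|)+{\rm const}-\psi(P)$, where

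$$
\psi(P)=\int d^2z\,(1-\cos P\cdot z)\,\frac{\chi^2(m|z|)}{2\pi|z|^2}.
$$

With $L_m=\ln(1/m\xi)$ and $\langle\psi\rangle$ the mean in the distribution used for Eq. (12),

$$
V=M\big[\alpha L_m^2+\beta L_m-2\alpha L_m\langle\psi\rangle+O(1)\big].
$$

Both $\chi(s)=\int_0^\infty dt\,e^{-t-s^2/4t}$ and $1/|z|^2$ are positive superpositions of Gaussians. Hence $\psi$ is a positive superposition of the functions $1-e^{-tP^2}$. The argument of Eq. (13) gives $\delta_m\equiv\langle\psi\rangle-\langle\psi\rangle_*>0$ for any profile other than a translate of $\mu_*^2$. For $\alpha\ne0$, Eq. (1) therefore holds with $\delta_m$ in place of $\delta$.

## IV. Results for the MV target

It remains to verify Eq. (4), and to show that the logarithms are present, for an actual target. We take the MV model with pointlike charges and screening length $\xi$. Its Wilson line averages are [15]

$$
\langle U(x_1)\otimes\dots\otimes U(x_p)\rangle=\exp\Big[-\frac\zeta2\sum_{i,j}\Lambda(x_{ij})\,t_i^ct_j^c\Big],\qquad\Lambda(x)=\chi(|x|/\xi).\tag{21}
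$$

Here $t^c$ are adjoint generators, $\zeta>0$ is proportional to the density of the target, and $\tilde\Lambda\propto(q^2+\xi^{-2})^{-2}$. The dipole is $d=e^{-\zeta N_c(1-\Lambda)}>0$. Expanding it in powers of $\Lambda$ shows that $D(k)>0$.

### A. Clustering

Expand a cumulant of $p=2$ or $4$ Wilson lines in powers of the links $\Lambda(x_{ij})$, $i\ne j$. If all links between two groups of points are set to zero, Eq. (21) factorizes and the cumulant vanishes. Every monomial in the expansion therefore connects all $p$ points.

To obtain $G_p$ we differentiate once at each point. A link receives at most two derivatives, and links that receive two lie on disjoint pairs of points. The function $\Lambda$ and its gradient are bounded, its second derivatives have a logarithmic singularity, and all of them decay exponentially.

The order $\zeta^l$ of $G_p$ is thus bounded by $l^4(K|\zeta|)^l/l!$, times $e^{-\max|x_{ij}|/2\xi}$, times at most two logarithms on disjoint pairs. Summing over $l$ proves Eq. (4). It also shows that $\alpha$ and $\beta$ are entire functions of $\zeta$. Finally, $G_4=O(\zeta^3)$, because three links are needed to connect four points.

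### B. Gluons in the same bin

We now show that $\alpha>0$ for every $\zeta>0$. Drop the nonnegative $Y_B$ part of Eq. (11) and integrate by parts. Then $4\pi^2\alpha$ is at least the variance per unit area of

$$
\mathcal O=\int d^2x\,d^2x'\,v(x-x')\,{\rm tr}\,U(x)U^\dagger(x'),\qquad v=-\nabla^2u .
$$

Write $U=U_\varepsilon U'$, where $U_\varepsilon$ describes the last layer of the target and has density $\varepsilon\zeta$. Averaging over the independent factor $U'$ cannot increase the variance. It replaces $U$ by $U_\varepsilon$ and $v$ by $vd'$, where $d'$ is the dipole at density $(1-\varepsilon)\zeta$.

Let $A^c$ be the field integrated over the layer, with covariance $\varepsilon\zeta\,\delta^{cd}\Lambda$. To lowest order,

$$
{\rm tr}\,U_\varepsilon(x)U_\varepsilon^\dagger(x')=N_c^2-1-\frac{N_c}2\big[A^c(x)-A^c(x')\big]^2 .
$$

Only the cross term survives, because $\int vd'=0$ by angular integration. Therefore

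$$
4\pi^2\alpha\ge2N_c^2(N_c^2-1)(\varepsilon\zeta)^2\int\frac{d^2q}{(2\pi)^2}\,|\widetilde{vd}|^2\,\tilde\Lambda^2+O(\varepsilon^3).\tag{22}
$$

The remainder is controlled by the expansion of Section IV A. The integral is strictly positive, since $d>0$, $\tilde\Lambda>0$ and $v\not\equiv0$. Taking $\varepsilon$ small gives $\alpha>0$.

### C. Gluons in different bins

By analyticity it suffices to find a nonzero term in the expansion in $\zeta$. At order $\zeta^2$ only the pairings contribute, with

$$
\langle T^{ab}\bar T^{a'b'}\rangle=\frac{f^{abe}f^{a'b'e}}{N_c}\,\tau .
$$

The correlator $\langle TT\rangle$ has the same form, with $\tilde\tau(k)$ multiplied by $e^{2i\phi_k}$. Both pairings in $Y_A$, and the pairing $(13)(24)$ in $Y_B$, have the color factor $N_c^2-1$. The pairing $(14)(23)$ in $Y_B$ has half of this. Equation (11) gives

$$
\alpha=\tfrac72(N_c^2-1)\,\kappa^2\int d^2k\,f_1f_2\,D^2+O(\zeta^3).
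$$

The leading term is positive if the bins overlap.

If the bins have disjoint supports we turn to $\beta$. Away from $q=0$, the Fourier transform of $\ell_{ij}$ is $2\pi/q^2$. Let $\tau_j=\tilde\tau(k_j)$ and $\theta=\phi_1-\phi_2$. Up to common factors, the four terms contribute as follows.

- Each pairing in $Y_A$ gives $(\tau_1^2+\tau_2^2)/|k_1\mp k_2|^2$.
- The pairing $(13)(24)$ in $Y_B$ requires $k_1=k_2$ and vanishes.
- The pairing $(14)(23)$ in $Y_B$ gives $\tau_1\tau_2\cos2\theta/|k_1+k_2|^2$.

Since $n$ is even, we may reverse $k_2$ where needed, and

$$
\beta=\frac{(N_c^2-1)\kappa^2}{2\pi}\int\frac{d^2k_1\,d^2k_2}{k_1^2k_2^2}\,f_1f_2\,\cos n\theta\;\frac{2(\tau_1^2+\tau_2^2)+\tau_1\tau_2\cos2\theta}{|k_1-k_2|^2}+O(\zeta^3).\tag{23}
$$

The angular average of $\cos j\theta/|k_1-k_2|^2$ is $(k_</k_>)^{|j|}/|k_1^2-k_2^2|$, which is positive. The leading term of Eq. (23) is therefore positive.

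In both cases $(\alpha,\beta)\ne(0,0)$ outside a discrete set of $\zeta$, and Eqs. (14) and (18) give the anticorrelation.

## V. Discussion

We have shown that the anticorrelation found in Ref. [1] is a property of the full dense-dilute model at large $R/\xi$. It extends to every even harmonic and to every departure from a round shape. Up to power corrections, all of the shape dependence for gluons in the same smooth bin is carried by the self-overlap $\int W^2$ of the projectile's gluon cloud.

Away from the HBT peak, the mechanism differs from the one proposed in Ref. [1]. The shape dependence of projectile Bose enhancement is suppressed by a power of $\xi/R$, Eq. (6). The leading effect comes from two gluons, radiated by distant sources, that scatter on the same region of the target. For disjoint bins, the factorized average at leading order in $N_c$ keeps only $V_{\rm BE}$ and the HBT terms. It gives $\alpha=\beta=0$ and misses this effect.

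Eccentricity is also not the variable that controls $v_2$. Replace a compact round profile by three copies, each shrunk by $\sqrt3$ and placed at the corners of a large equilateral triangle. The area is unchanged and $\epsilon_2=0$. As the separation grows, the interference terms in $|\widetilde{\mu^2}|^2$ average out and $\delta\to\frac12\ln3\approx0.55$. Ellipses with $|\epsilon_2|\approx0.88$ ($a=2$) and $0.98$ ($a=3$) have $\delta\approx0.22$ and $0.51$. At large $R/\xi$ the profile with no eccentricity thus has a smaller $v_2$ than either.

For $a=2$ and a logarithm between 2 and 3, the leading term of Eq. (1) lowers $v_2$ by 7–11%, comparable to the 10% reported in Ref. [1]. The projectile in that simulation is not parametrically large, so this comparison is only indicative. A sharper test is that, for smooth bins and $mR\to0$, the reductions at $a=3$ and $a=2$ should approach the ratio $\ln\frac53/\ln\frac54\approx2.29$, whatever $n$ and the radial profile.

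Our results are asymptotic in $R/\xi$, and we have not determined the smallest size at which the ordering sets in. Condition (4) has been proved for the screened MV target. It remains an assumption for an unscreened or evolved target, where one expects $\xi\sim1/Q_s$. A comparison of p-Au and d-Au data would also require the change in area and the multiplicity selection, which we have not included.
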